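\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rips}{\mathcal{P}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introring}{Theorem \ref{thm:ring}}
\newtheorem*{introcoeff}{Theorem \ref{thm:coeff}}
\theoremstyle{definition}
\newtheorem{mdef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\newtheorem*{keywords}{Keywords}

\title{Multiplicativity of coarse co-assembly\\ by a straight-line homotopy}
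\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wulff showed that the unreduced coarse co-assembly map of a coarsely
contractible space is a ring homomorphism. We give a short proof of this
theorem and of its version with coefficients. Once corona classes are lifted
to a mapping cone, the two sides of the product formula are induced by the two
ends of a straight-line homotopy.
\end{abstract}

\begin{msc}
19K35, 46L80.
\end{msc}
\begin{keywords}
Coarse co-assembly, stable Higson corona, secondary product, mapping cone.
\end{keywords}

\section*{Introduction}

Consider a countably generated coarse space $X$ with a base point $pt$. The
co-assembly map of Emerson and Meyer \cite{EM} relates the $K$-theory of the
stable Higson corona $\cfrak(X)$ to that of the Rips complex $\Rips$. Its
unreduced form, introduced by Wulff \cite{W}, is a connecting homomorphism
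\[
\mu^*\colon K_*(\cfrak(X))\to
KX^{1-*}(X\setminus\{pt\}):=K^{1-*}(\Rips\setminus\{pt\}).
\]
Pointwise multiplication makes the domain a ring. Suppose that $X$ contracts
coarsely to $pt$, as open cones, proper $\operatorname{CAT}(0)$ spaces and
hyperbolic groups do. Then $\Rips$ has a contraction
$(h_u)_{0\le u\le\infty}$, and Wulff multiplies two classes in the target by
pulling back their exterior product along
\[
\Gamma(t,x)=(h_{t^-}x,\;h_{t^+}x),\qquad t\in\R,\quad t^\pm:=\max(\pm t,0),
\]
and desuspending. We write $*$ for this secondary product. The purpose of this
note is to give a short proof of the two main theorems of \cite{W}.

\begin{introring}
If a countably generated coarse space $X$ contracts coarsely to $pt$, then $*$
makes $KX^{1-*}(X\setminus\{pt\})$ a graded commutative associative ring, and
$\mu^*$ is a homomorphism of rings.
\end{introring}

\begin{introcoeff}
For such a space $X$ and any $C^*$-algebras $D,E$, all classes
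$\xi\in K_i(\cfrak(X;D))$ and $\eta\in K_j(\cfrak(X;E))$ satisfy
\[
\mu^*(\xi\cdot\eta)=\mu^*(\xi)*\mu^*(\eta)
\quad\text{in } KX^{1-i-j}(X\setminus\{pt\};D\otimes E).
\]
\end{introcoeff}

The idea is as follows. Write the corona as $A/I$, where $A$ consists of
functions on $\Rips$ that vanish at $pt$, and $I$ of those that also vanish at
infinity. Let $T$ be the algebra of paths $F\colon[0,\infty)\to A$ that start
in $I$ and tend to zero. Every corona class lifts to $T$, and co-assembly
becomes the evaluation $F\mapsto F(0)$. Now there are two ways to deform
$F(0)(x)$ to zero: follow the path $F$, or move $x$ to the base point. The
first leads to the corona product and the second to the secondary product. The
formula
\[
F(\theta u)\bigl(h_{(1-\theta)u}\,x\bigr),\qquad 0\le\theta\le1,
\]
interpolates between them, and this proves the product formula.

The original proof \cite[Theorem 8.1]{W} applies the connecting homomorphism
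to one tensor factor at a time. It constructs four morphisms of extensions,
involving quotients of algebras of bounded functions on $[0,1]\times\Rips$,
and assembles them into a diagram of twelve groups. It also relies on two
results established for the purpose: exactness of the maximal tensor product
of $\sigma$-$C^*$-algebras, and the compatibility of exterior products with
the connecting homomorphisms of arbitrary extensions. The proof below needs
none of these, since no extension is ever tensored with another algebra.
Associativity of $*$, obtained in \cite[Theorem 7.4]{W} from a diagram of
sixteen groups and four successive homotopies, also reduces to a linear
interpolation. A single elementary estimate, Lemma~\ref{lem:fading}, justifies
all of these interpolations.

Wulff later proved a relative version of Theorem~\ref{thm:coeff} for proper
metric spaces, within an axiomatic theory of secondary cup and cap products
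\cite{W2}. There he also compares his construction with Roe's earlier
secondary product on coarse cohomology \cite[Section 2.4]{Roe}. We do not
treat these extensions. The theorems above, the definition of $*$, the device
of composing two contractions in order to compare them, and the contraction of
the Rips complex are all due to Wulff \cite{W}. Mapping cones are a standard
tool, and our way of multiplying them is the classical identification of a
product of two cones with the cone on a join. What is new here is the
reduction of the product formula to the homotopy displayed above.

Sections \ref{sec:spaces}--\ref{sec:coassembly} fix definitions and state the
background that we quote. Section~\ref{sec:secondary} constructs the secondary
product and proves the ring axioms. Section~\ref{sec:mult} proves the product
formula for every $\sigma$-contractible $\sigma$-coarse space, which is the
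generality of \cite[Theorem 8.1]{W}. Section~\ref{sec:contract} applies it to
the Rips complex. No result of \cite{W} or \cite{W2} is assumed.

Tensor products of algebras are maximal throughout, and $\K$ denotes the
compact operators. As in \cite{W}, no assertion is made about a unit for $*$.

\section{Coarse spaces and $\sigma$-coarse spaces}\label{sec:spaces}

We use the language of \cite[Section 2]{EM}. A \emph{coarse space} is a
locally compact Hausdorff space with a coarse structure in which finite sets
are bounded, bounded sets are relatively compact, and some neighbourhood of
the diagonal is an entourage. It is \emph{countably generated} if it has a
cofinal increasing sequence of entourages. A map is \emph{controlled} if it
takes entourages to entourages. A function $f$ into a normed space has
\emph{vanishing variation} if for every entourage $U$ the function
$x\mapsto\sup\{\|f(x)-f(y)\|:(x,y)\in U\}$ vanishes at infinity.

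A \emph{$\sigma$-locally compact space} $\X$ is the union of a given
increasing sequence of locally compact Hausdorff spaces $X_n$, each a closed
subspace of the next. It is a \emph{$\sigma$-coarse space} if the $X_n$ are
coarse spaces and each carries the coarse structure induced from the next. We
always fix a base point $pt\in X_0$.

The main example comes from a countably generated coarse space $X$. By
\cite[Lemma 4]{EM} there is a discrete coarse subspace $Z$ whose inclusion in
$X$ is a coarse equivalence, and we may assume that $pt\in Z$. Let $(U_n)$ be
a cofinal increasing sequence of entourages of $Z$, starting with the
diagonal. The \emph{Rips complex} $\Rips$ is the simplicial complex of
finitely supported probability measures on $Z$. It is the union of the locally
finite subcomplexes
\[
P_n=\{\nu\in\Rips:\supp\nu\times\supp\nu\subset U_n\}.
\]
The sets $\{(\nu,\nu'):\supp\nu\times\supp\nu'\subset U_m\}$ generate a coarse
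structure on each $P_n$. In this way $\Rips$ becomes a $\sigma$-coarse space,
and the inclusions $Z\subset P_n$ are coarse equivalences
\cite[Section 4]{EM}.

\section{$\sigma$-$C^*$-algebras and their $K$-theory}\label{sec:K}

A \emph{$\sigma$-$C^*$-algebra} $B$ is a complete Hausdorff topological
$*$-algebra whose topology is defined by an increasing sequence of
$C^*$-seminorms $\|\cdot\|_n$. It is the inverse limit of the $C^*$-algebras
$B_n=B/\ker\|\cdot\|_n$. Closed ideals, quotients by them, and the tensor
products $B\otimes B'=\varprojlim B_n\otimes B'_n$ are again
$\sigma$-$C^*$-algebras \cite{Ph88}.

We shall define homomorphisms $\varphi\colon B\otimes B'\to B''$ on elementary
tensors. Each formula will visibly give a $*$-homomorphism on the algebraic
tensor product such that, for every $n$ and a suitable $m$,
\[
\|\varphi(b\otimes b')\|_n\le\|b\|_m\|b'\|_m .
\]
It then descends to a $*$-homomorphism from the algebraic tensor product of
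$B_m$ and $B'_m$ to $B''_n$. This is contractive for the maximal norm, so
$\varphi$ extends continuously. The same applies to three factors.

For a locally compact space $Y$ we write $C_0(Y;B)=C_0(Y)\otimes B$. The cone
$CB=C_0([0,\infty);B)$ is contractible, and the suspension is
$SB=C_0((0,\infty);B)$. Open intervals are identified by increasing
homeomorphisms, so that also $SB=C_0(\R;B)$.

We use Phillips's representable $K$-theory, through the following standard
properties.
\begin{itemize}
\item[(K1)] $K_*$ is a $\Z/2$-graded homotopy invariant functor, and
extensions have natural six-term exact sequences. For a rank one projection
$p_0\in\K$, the map $b\mapsto b\otimes p_0$ induces
$K_*(B)\cong K_*(B\otimes\K)$.
\item[(K2)] There is a natural, associative, graded commutative exterior
product $\times\colon K_i(B)\otimes K_j(B')\to K_{i+j}(B\otimes B')$.
\item[(K3)] For a generator $\beta$ of $K_1(C_0(\R))\cong\Z$, the map
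$b\mapsto\beta\times b$ is an isomorphism $K_i(B)\to K_{i-1}(SB)$.
\end{itemize}
For (K1) see \cite{Ph89,Ph91}. The product in (K2), which is needed even to
state the theorems, is the exterior product of Cuntz \cite{Cu} followed by the
map from the projective to the maximal tensor product; his $kk_*(\C,-)$ agrees
with $K_*$ by \cite[Theorem 7.4]{Cu}. Property (K3) is Bott periodicity
\cite[Satz 5.4]{Cu}. (Smooth and continuous suspensions have the same
$K$-theory, as the six-term sequences of the two cones show.) Recall also that
an orientation-reversing homeomorphism of $\R$ or $\R^2$ acts by $-1$ on
$\beta$ or $\beta\times\beta$, respectively.

Connecting homomorphisms are normalized in the usual way. If
$q\colon B\to B/J$ is a quotient map and
$C_q=\{(b,f)\in B\oplus C(B/J):q(b)=f(0)\}$, the connecting homomorphism is
\[
K_i(B/J)\xrightarrow{\;-\beta\times\;}K_{i-1}(S(B/J))\longrightarrow
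K_{i-1}(C_q)\xleftarrow{\;\cong\;}K_{i-1}(J).
\]
For the evaluation $CB\to B$ we have $C_q=C_0(\R;B)$, and the two inclusions
of $SB$ differ by a reflection. Hence
\begin{equation}\label{eq:cone}
\text{the connecting map of }\ 0\to SB\to CB\to B\to0\ \text{ is }\
b\mapsto\beta\times b .
\end{equation}
The opposite choice of $\beta$ changes the signs of both $\mu^*$ and $*$, and
so has no effect on the theorems.

\section{Co-assembly and the corona product}\label{sec:coassembly}

Let $\X$ be a $\sigma$-coarse space and $D$ a $\sigma$-$C^*$-algebra. For
$D$-valued functions, boundedness and all vanishing conditions refer to each
seminorm of $D$ separately. Let $A_D$ be the algebra of functions
$f\colon\X\to D$ with $f(pt)=0$ that are bounded, continuous and of vanishing
variation on every $X_n$. Its seminorms are
$\|f\|_n=\sup_{x\in X_n}\|f(x)\|_n$. The functions that vanish at infinity on
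every $X_n$ form the closed ideal
\[
I_D=C_0(\X\setminus\{pt\})\otimes D,
\]
which makes sense for any $\sigma$-locally compact space. Put $Q_D=A_D/I_D$
and $K^{i}(\X\setminus\{pt\};D)=K_{-i}(I_D)$, and let
\[
\partial\colon K_i(Q_D)\to K_{i-1}(I_D)=K^{1-i}(\X\setminus\{pt\};D)
\]
be the connecting homomorphism.

For $f\in A_D$ and $g\in A_E$ define $fg\in A_{D\otimes E}$ by
$(fg)(x)=f(x)\otimes g(x)$. It lies in $I_{D\otimes E}$ if $f\in I_D$ or
$g\in I_E$. We therefore obtain a homomorphism
$\nabla\colon Q_D\otimes Q_E\to Q_{D\otimes E}$ and the \emph{corona product}
\[
\xi\cdot\eta:=\nabla_*(\xi\times\eta)\in K_{i+j}(Q_{D\otimes E}),
\qquad \xi\in K_i(Q_D),\ \eta\in K_j(Q_E).
\]
It is associative and graded commutative by (K2).

Now let $X$ be a countably generated coarse space and $D$ a $C^*$-algebra. The
\emph{stable Higson corona} $\cfrak(X;D)$ is the algebra of bounded continuous
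functions $X\to D\otimes\K$ of vanishing variation, modulo
$C_0(X;D\otimes\K)$. Its product is defined as above, with the help of an
isomorphism $\K\otimes\K\cong\K$; all such isomorphisms are homotopic. Take
$\X=\Rips$. By \cite[Proposition 13 and Lemma 18]{EM}, restriction to $Z$
gives isomorphisms
\begin{equation}\label{eq:corona}
\cfrak(X;D)\xrightarrow{\;\cong\;}\cfrak(Z;D)\xleftarrow{\;\cong\;}
Q_{D\otimes\K}.
\end{equation}
The condition $f(pt)=0$ does not change the quotient, since one can subtract
from $f$ the function $\nu\mapsto\nu(\{pt\})f(pt)$, which vanishes at infinity
on every $P_n$.

\begin{mdef}[{\cite[Section 5]{W}}]
Put $KX^*(X\setminus\{pt\};D)=K^*(\Rips\setminus\{pt\};D)$. The
\emph{unreduced coarse co-assembly map} $\mu^*$ is the composition
\[
K_i(\cfrak(X;D))\cong K_i(Q_{D\otimes\K})\xrightarrow{\;\partial\;}
K_{i-1}(I_{D\otimes\K})\cong KX^{1-i}(X\setminus\{pt\};D).
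\]
The coefficients are dropped from the notation when $D=\C$.
\end{mdef}

\section{The secondary product of a $\sigma$-contraction}\label{sec:secondary}

In this section $\X$ is a $\sigma$-locally compact space.

\begin{mdef}
A \emph{$\sigma$-contraction} of $\X$ is a family of maps
$h_u\colon\X\to\X$, $u\in[0,\infty]$, with $h_0x=x$ and
$h_\infty x=h_u\,pt=pt$, such that $(u,x)\mapsto h_ux$ maps each
$[0,\infty]\times X_n$ continuously into some $X_m$.
\end{mdef}

The maps $h_u$ need not be proper, so we must check that our formulas produce
functions vanishing at infinity. We do this once. Call a function
$\phi\colon[0,\infty]^2\times\X\to D$ \emph{fading} if
\begin{itemize}\itemsep0pt
\item it is bounded and continuous on every $[0,\infty]^2\times X_n$,
\item $\phi(u,v,x)=0$ whenever $x=pt$ or $u+v=\infty$,
\item $\phi(0,0,\cdot)\in I_D$.
\end{itemize}
For instance, $f(h_uh'_vx)$ is fading if $f\in I_D$ and $h,h'$ are
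$\sigma$-contractions.

\begin{lem}\label{lem:fading}
Let $\phi_1,\dots,\phi_k$ be fading functions with values in $D_1,\dots,D_k$,
and let $Y$ be a locally compact space. Let
$w_1,\dots,w_k\colon Y\to[0,\infty)^2$ be continuous maps such that
$(w_1,\dots,w_k)$ is proper and at each point of $Y$ at least one $w_l$ equals
$(0,0)$. Then
\[
(y,x)\mapsto\phi_1(w_1(y),x)\otimes\dots\otimes\phi_k(w_k(y),x)
\]
belongs to $C_0(Y;I_{D_1\otimes\dots\otimes D_k})$.
\end{lem}

\begin{proof}
The function is zero at $x=pt$ and continuous on $Y\times X_n$. Its factors
are bounded there, so it suffices to show that one of them has
$\|\cdot\|_n<\varepsilon$ outside a compact set. Choose a compact
$N\subset X_n$ outside which all $\|\phi_l(0,0,x)\|_n<\varepsilon$. For
$x\notin N$, a factor with $w_l(y)=(0,0)$ will do. By compactness of
$[0,\infty]^2\times N$ there is $R$ with
$\|\phi_l(u,v,x)\|_n<\varepsilon$ for all $l$, $x\in N$ and $u+v>R$. Outside a
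compact subset of $Y$, some $w_l(y)$ has coordinate sum greater than $R$.
\end{proof}

We refer to the $w_l$ as \emph{weights}. Fix a $\sigma$-contraction $h$. With
the weights $(t^-,0)$ and $(t^+,0)$ on $Y=\R$, the lemma gives a homomorphism
\[
\Gamma^*\colon I_D\otimes I_E\to SI_{D\otimes E},\qquad
\Gamma^*(f\otimes g)(t,x)=f(h_{t^-}x)\otimes g(h_{t^+}x).
\]
The induced map on $K$-theory is also written $\Gamma^*$.

\begin{mdef}
For $a\in K_p(I_D)$ and $b\in K_q(I_E)$, the \emph{secondary product}
$a*b\in K_{p+q+1}(I_{D\otimes E})$ is determined by
\begin{equation}\label{eq:star}
\beta\times(a*b)=(-1)^p\,\Gamma^*(a\times b).
\end{equation}
\end{mdef}

By \eqref{eq:cone} this is the product of \cite[Definition 7.2]{W}, including
its sign. Only the parameters differ: the contraction there is parametrized by
$u/(1+u)\in[0,1]$, and the suspension by
$\frac12+\frac{t}{2(1+|t|)}\in(0,1)$. The product is bilinear and natural in
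the coefficients.

\begin{prop}\label{prop:ring}
The secondary product does not depend on $h$. It is associative, and
$b*a=(-1)^{(p+1)(q+1)}a*b$ under the flip $D\otimes E\cong E\otimes D$.
\end{prop}

\begin{proof}
Let $h'$ be another $\sigma$-contraction. Apply Lemma~\ref{lem:fading} to
$f(h_uh'_vx)$ and $g(h_uh'_vx)$ with the weights
\begin{equation}\label{eq:weights}
w_1=(\theta t^-,(1-\theta)t^-),\quad w_2=(\theta t^+,(1-\theta)t^+),
\qquad(\theta,t)\in[0,1]\times\R .
\end{equation}
The result is a homotopy between the two versions of $\Gamma^*$.

Exchanging the two factors in $\Gamma^*$ amounts to replacing $t$ by $-t$.
Thus $\Gamma^*(b\times a)=(-1)^{pq+1}\Gamma^*(a\times b)$, which by
\eqref{eq:star} is the commutation rule.

For associativity let $c$ be a third class, with any coefficients. Applying
$\Gamma^*$ twice, according to the two bracketings, gives homomorphisms
$\Lambda$ and $\Lambda'$. They send $f\otimes g\otimes k$ to the following
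functions of $(s,t,x)\in\R^2\times\X$:
\begin{align*}
\Lambda&:\quad f(h_{s^-}h_{t^-}x)\otimes g(h_{s^+}h_{t^-}x)\otimes k(h_{t^+}x),\\
\Lambda'&:\quad f(h_{t^-}x)\otimes g(h_{s^-}h_{t^+}x)\otimes k(h_{s^+}h_{t^+}x).
\end{align*}
Use \eqref{eq:star} twice in each case. For $\Lambda$ the signs are $(-1)^p$
and $(-1)^{p+q+1}$. For $\Lambda'$ they are $(-1)^q$ and $(-1)^p$, with a
further $(-1)^p$ from moving $\beta$ past $a$. Hence
\begin{equation}\label{eq:brackets}
\begin{aligned}
\Lambda_*(a\times b\times c)&=(-1)^{q+1}\,\beta\times\beta\times((a*b)*c),\\
\Lambda'_*(a\times b\times c)&=(-1)^{q}\,\beta\times\beta\times(a*(b*c)).
\end{aligned}
\end{equation}
In both formulas deform each $h_uh_v$ to $h_{u+v}$ through
$h_{u+\theta v}h_{(1-\theta)v}$. This keeps the coordinate sum of each weight
fixed, so Lemma~\ref{lem:fading} applies throughout. It shows that $\Lambda$
and $\Lambda'$ are homotopic to the pullbacks of one and the same
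homomorphism,
\[
f\otimes g\otimes k\mapsto
\bigl[(u,x)\mapsto f(h_{u_1}x)\otimes g(h_{u_2}x)\otimes k(h_{u_3}x)\bigr],
\]
where $u$ ranges over $L=\{u\in[0,\infty)^3:\min_l u_l=0\}$, along the two
maps $\R^2\to L$ given by
\[
(s^-+t^-,\ s^++t^-,\ t^+)\qquad\text{and}\qquad(t^-,\ s^-+t^+,\ s^++t^+).
\]
The coordinates $(u_2-u_1,u_3-u_2)$ identify $L$ with $\R^2$ and turn these
maps into $(s,\,t-s^+)$ and $(t+s^-,\,s)$. Both are homeomorphisms; the first
preserves orientation and the second reverses it. The left hand sides of
\eqref{eq:brackets} are therefore negatives of each other, and associativity
follows from (K3).
\end{proof}

\section{Multiplicativity of the connecting homomorphism}\label{sec:mult}

\begin{thm}\label{thm:mult}
Let $\X$ be a $\sigma$-coarse space with a $\sigma$-contraction $h$, and let
$D,E$ be $\sigma$-$C^*$-algebras. Then
\[
\partial(\xi\cdot\eta)=\partial\xi*\partial\eta
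\qquad\text{for all }\xi\in K_i(Q_D),\ \eta\in K_j(Q_E).
\]
\end{thm}

\begin{proof}
\emph{Step 1: lifting to the mapping cone.} For any coefficient algebra put
\[
T=\{F\in CA: F(0)\in I\}.
\]
Let $e\colon T\to I$ be evaluation at $0$, and let $\pi\colon T\to SQ$ be
reduction modulo $I$. These maps belong to a commutative diagram with exact
rows:
\[
\xymatrix@R=1.5pc{
0\ar[r]&I\ar[r]&A\ar[r]&Q\ar[r]\ar@{=}[d]&0\\
0\ar[r]&T\ar[r]\ar[u]^{e}\ar[d]_{\pi}&CA\ar[r]\ar[u]\ar[d]&Q\ar[r]\ar@{=}[d]&0\\
0\ar[r]&SQ\ar[r]&CQ\ar[r]&Q\ar[r]&0.
}
\]
Since $CA$ is contractible, the connecting map
$\delta\colon K_*(Q)\to K_{*-1}(T)$ of the middle row is an isomorphism.
Naturality and \eqref{eq:cone} give, for $\zeta\in K_*(Q)$,
\begin{equation}\label{eq:lift}
e_*\delta\zeta=\partial\zeta,\qquad \pi_*\delta\zeta=\beta\times\zeta .
\end{equation}

\emph{Step 2: multiplying paths.} The map
\[
\kappa\colon\R\times[0,\infty)\to[0,\infty)^2,\qquad
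\kappa(t,s)=(s+t^-,\,s+t^+),
\]
is a homeomorphism, with inverse $(u,v)\mapsto(v-u,\min(u,v))$. It reverses
orientation, since its determinant is $-1$ on both linear pieces. Define
\[
M\colon T_D\otimes T_E\to ST_{D\otimes E},\qquad
M(F\otimes G)(t)(s)=F(s+t^-)\,G(s+t^+).
\]
This does take values in $ST_{D\otimes E}$, because $\kappa$ is proper and for
$s=0$ one of the two factors is $F(0)\in I_D$ or $G(0)\in I_E$. Reducing
modulo $I_{D\otimes E}$, we see that $S\pi\circ M$ is the composition
\[
T_D\otimes T_E\xrightarrow{\pi\otimes\pi}SQ_D\otimes SQ_E
\cong C_0((0,\infty)^2)\otimes Q_D\otimes Q_E
\xrightarrow{\kappa^*\otimes\nabla}SSQ_{D\otimes E}.
\]
By \eqref{eq:lift} it sends $\delta\xi\times\delta\eta$ to
$(-1)^{i+1}\beta\times\beta\times(\xi\cdot\eta)$. Here $(-1)^i$ comes from
moving $\beta$ past $\xi$, and $-1$ comes from $\kappa$. Every class in
$K_*(ST_{D\otimes E})$ has the form $\beta\times\delta\zeta$, and $(S\pi)_*$
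sends this class to $\beta\times\beta\times\zeta$. So $(S\pi)_*$ is injective
by (K3), and
\begin{equation}\label{eq:M}
M_*(\delta\xi\times\delta\eta)=(-1)^{i+1}\,\beta\times\delta(\xi\cdot\eta).
\end{equation}

\emph{Step 3: the homotopy.} For $F\in T$, extended by $F(\infty)=0$, the
function $F(u)(h_vx)$ is fading. Lemma~\ref{lem:fading} with the weights
\eqref{eq:weights} therefore shows that
\[
\Phi_\theta(F\otimes G)(t,x)=
F(\theta t^-)\bigl(h_{(1-\theta)t^-}x\bigr)\otimes
G(\theta t^+)\bigl(h_{(1-\theta)t^+}x\bigr)
\]
is a homotopy of homomorphisms $T_D\otimes T_E\to SI_{D\otimes E}$. Its ends
are
\[
\Phi_0=\Gamma^*\circ(e\otimes e),\qquad \Phi_1=Se\circ M .
\]
Since $\partial\xi$ has degree $i-1$, equations \eqref{eq:star},
\eqref{eq:lift} and \eqref{eq:M} give
\begin{align*}
\beta\times(\partial\xi*\partial\eta)
&=(-1)^{i-1}(\Phi_0)_*(\delta\xi\times\delta\eta)\\
&=(-1)^{i-1}(\Phi_1)_*(\delta\xi\times\delta\eta)
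=\beta\times\partial(\xi\cdot\eta).
\end{align*}
Cancelling $\beta$ by (K3) finishes the proof.
\end{proof}

\section{Coarsely contractible spaces}\label{sec:contract}

It remains to produce a $\sigma$-contraction of the Rips complex. The
definition and the construction that follow are those of \cite[Section 9]{W}.

\begin{mdef}
A coarse space $X$ \emph{contracts coarsely} to $pt$ if there is a Borel map
$H\colon X\times\N\to X$, controlled for the product coarse structure, with
the following properties: $H(x,0)=x$ and $H(pt,k)=pt$ for all $x$ and $k$,
and on each bounded set $H(\cdot,k)$ is constantly $pt$ for all large $k$.
\end{mdef}

\begin{lem}\label{lem:rips}
If a countably generated coarse space $X$ contracts coarsely to $pt$, then its
Rips complex has a $\sigma$-contraction to $pt$.
\end{lem}

\begin{proof}
Take a coarse inverse $r\colon X\to Z$ of the inclusion and redefine it to be
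the identity on $Z$. The new map is close to the old one, hence controlled.
Replacing $H$ by $r\circ H|_{Z\times\N}$, we obtain a coarse contraction of
$Z$. Let $H_k\colon\Rips\to\Rips$ push measures forward along $H(\cdot,k)$,
and set
\[
h_u\nu=(k+1-u)\,H_k\nu+(u-k)\,H_{k+1}\nu\quad(k\le u\le k+1),
\qquad h_\infty\nu=pt .
\]
Then $h_0=\id$ and $h_u\,pt=pt$. As $H$ is controlled, the pairs
$(H(z,k),H(z',l))$ with $(z,z')\in U_n$ and $|k-l|\le1$ all lie in one $U_m$.
Thus $h$ maps $[0,\infty]\times P_n$ into $P_m$. On a given simplex, $h$ is
continuous for $u<\infty$ and is constantly $pt$ for all large $u$, because
the set of vertices is bounded. Since $P_n$ is locally finite, $h$ is
continuous on $[0,\infty]\times P_n$.
\end{proof}

The groups $KX^*(X\setminus\{pt\};D)$ thus carry the secondary product, and
the main theorems follow.

\begin{thm}\label{thm:coeff}
Let $X$ be a countably generated coarse space that contracts coarsely to $pt$,
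and let $D,E$ be $C^*$-algebras. Then all classes $\xi\in K_i(\cfrak(X;D))$
and $\eta\in K_j(\cfrak(X;E))$ satisfy
\[
\mu^*(\xi\cdot\eta)=\mu^*(\xi)*\mu^*(\eta)
\quad\text{in } KX^{1-i-j}(X\setminus\{pt\};D\otimes E).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rips}, Theorem~\ref{thm:mult} applies to $\Rips$ with the
coefficients $D\otimes\K$ and $E\otimes\K$. The isomorphisms
\eqref{eq:corona} are restriction maps, so they respect pointwise products.
The isomorphisms $K_*(I_D)\cong K_*(I_{D\otimes\K})$ respect $*$ by naturality
in the coefficients, since $\K\otimes\K\cong\K$ takes $p_0\otimes p_0$ to a
rank one projection and all of these are homotopic.
\end{proof}

Taking $D=E=\C$ and using Proposition~\ref{prop:ring}, we obtain:

\begin{thm}\label{thm:ring}
If a countably generated coarse space $X$ contracts coarsely to $pt$, then $*$
makes $KX^{1-*}(X\setminus\{pt\})$ a graded commutative associative ring, and
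\[
\mu^*\colon K_*(\cfrak(X))\to KX^{1-*}(X\setminus\{pt\})
\]
is a homomorphism of rings. \qed
\end{thm}

\end{document}
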